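\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\NB}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tJ}{\tilde J}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Stability of the K\"ahler-Ricci flow without real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Sun and Wang that a K\"ahler-Ricci flow starting near a Fano K\"ahler-Einstein metric, possibly with another complex structure, converges modulo diffeomorphisms to a K\"ahler-Einstein metric at a polynomial rate. We use neither Perelman's $\mu$ functional nor {\L}ojasiewicz's theorem on analytic functions. The required gradient inequality is proved by hand, with any exponent above $3/4$, by approximating the Hamiltonian flow of the Ricci potential by a circle action. We also identify the limit in the adjacent case directly, without quoting the uniqueness theorem of Chen and Sun.
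\end{abstract}

\section{Introduction}

Our aim is a short proof of the following theorem of S. Sun and Y. Wang \cite{SW}. K\"ahler structures are understood to be smooth.

\begin{thm}\label{main}
Let $(M,\omega_0,J_0,g_0)$ be a compact K\"ahler manifold of complex dimension $n$ with $Ric(g_0)=g_0$. Fix $k\geq n+10$ and $\gamma\in(0,1)$. There are a $C^{k+10,\gamma}$ neighborhood $\NB$ of $(\omega_0,J_0,g_0)$ and constants $C,\alpha>0$ with the following property. If $(\omega',J',g')\in\NB$ is a K\"ahler structure with $\omega'\in2\pi c_1(M;J')$, then the K\"ahler-Ricci flow on $(M,J')$,
\begin{equation}\label{KRF}
\frac{\p g(t)}{\p t}=-Ric(g(t))+g(t),\qquad g(0)=g',
\end{equation}
exists for all $t\geq0$, and there are an isotopy $f_t$ and a K\"ahler-Einstein structure $(\omega_\infty,J_\infty,g_\infty)$ such that, in the norms defined by $g_0$,
\begin{equation}\label{rate}
\|f_t^*g(t)-g_\infty\|_{C^{k,\gamma}}+\|f_t^*J'-J_\infty\|_{C^{k,\gamma}}\leq C(t+1)^{-\alpha}.
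\end{equation}
If moreover $J_0$ is adjacent to $J'$, that is, $\phi_i^*J'\to J_0$ for some diffeomorphisms $\phi_i$, then $(\omega_\infty,J_\infty,g_\infty)$ is the pull-back of $(\omega_0,J_0,g_0)$ by a diffeomorphism.
\end{thm}

\begin{rmk}
In the last assertion it is enough that $\phi_i^*J'\to J_0$ in $C^k$. The proof also shows that each flow converges in every $C^l$, with any exponent $\alpha<1/2$ (Remark \ref{half}).
\end{rmk}

Long time existence for (\ref{KRF}) is due to Cao \cite{Cao}. Stability under a change of complex structure was first obtained under additional hypotheses, by Chen-Li \cite{CL} and Tian-Zhu \cite{TZ1}. The proof of the general case in \cite{SW} shows that the minimizer in Perelman's $\mu$ functional is unique and analytic in the metric, reduces $\mu$ to finite dimensions as in Simon's work \cite{Si}, and applies {\L}ojasiewicz's theorem. The assertion about adjacency is there taken from Chen-Sun \cite{CS}, whose proof goes through the Calabi flow, an infinite dimensional normal form and asymptotic geodesic rays. Other treatments and extensions, based on Perelman's entropy or on algebraic geometry, are in \cite{TZ2,WZ,TZZ,HL,BX}. Recently Lam \cite{La} proved the analogous stability theorem for the inverse Monge-Amp\`ere flow, working on the Kuranishi space, and found the asymptotics of both flows. None of these stability or uniqueness results is used below.

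Here is the idea. Move the flow by diffeomorphisms so that the symplectic form stays fixed. The speed of $J$ is then given by $\D u$, the Lie derivative of $J$ along the Hamiltonian vector field of the Ricci potential $u$. There is a monotone quantity $H$ of size $\|u\|^2$, and convergence follows in the usual way from an inequality $\|\D u\|\geq cH^\theta$ with $\theta<1$. The only delicate case is that $u$ is close to a Killing potential $\xi$ of $g_0$. Suppose for a moment that $\xi/\|\xi\|$ generates a circle action, and let $b$ be the length of the orbit of $J$. Since scalar curvature is a moment map, its pairing with the generator of the circle is $O(b^2)$. This says $\|\xi\|\lesssim b^2$, so
$$\|\D u\|\gtrsim\|\xi\|\,b\gtrsim\|\xi\|^{3/2},$$
which is the inequality with $\theta=3/4$. In general we replace $\xi/\|\xi\|$ by a rational direction using Dirichlet's approximation theorem, at an arbitrarily small cost in the exponent.

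For finite dimensional representations, the exponent $3/4$ and the reduction to a maximal torus are known from work of Neeman \cite{Ne}, Woodward \cite{Wo} and Fisher \cite{Fi}, and this is our model. In our setting the torus has infinitely many weights. Dirichlet's theorem and interpolation handle them without any finite dimensional reduction.

For adjacency we follow the outline of \cite{CS}: two flows stay at bounded distance, so their potentials differ by a bounded function, so their limits agree. We apply it to the K\"ahler-Ricci flow itself. The distance is estimated as in Calabi-Chen \cite{CC}, using the convexity of the Ding functional \cite{Be} and the observation of \cite{CHT} that (\ref{KRF}) is its gradient flow up to an error $O(u^2)$. Lam \cite[Theorem 1.6]{La} uses the same observation to compare the two flows. An inequality of Darvas \cite{Da}, of which we prove the case we need, replaces the geodesic rays of \cite{CS}.

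Section 2 collects some classical identities. Section 3 contains the gradient inequality (Lemma \ref{gradient}) and the resulting stability statement (Lemma \ref{stability}). Theorem \ref{main} is proved in Section 4.

\section{Preliminaries}

By a \emph{Fano structure} we mean a K\"ahler structure $(\omega,J)$ on $M$ with $\omega\in2\pi c_1(M;J)$. Its metric is $g=\omega(\cdot,J\cdot)$. We write
$$dV=\frac{\omega^n}{\int_M\omega^n},\qquad\Delta v=g^{i\bar j}v_{i\bar j},\qquad|\p v|^2=g^{i\bar j}v_iv_{\bar j},\qquad S=g^{i\bar j}R_{i\bar j}.$$
The Ricci potential $u$ is defined by
$$Ric(\omega)-\omega=\ddb u,\qquad\int_Me^udV=1.$$
Thus $\Delta u=S-n$, and $d\nu=e^udV$ is a probability measure. Our energy is the functional studied by He \cite{He} (see also \cite{Do2}):
$$H=\int_Mu\,d\nu=\int_M(ue^u-e^u+1)\,dV\geq0.$$
It vanishes exactly at K\"ahler-Einstein structures. The mean $\underline u=\int u\,dV$ is nonpositive by Jensen's inequality, so $H\leq H-\underline u=\int(u-\underline u)(e^u-e^{\underline u})dV$. Hence, if $|u|\leq1$,
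\begin{equation}\label{Hsize}
c\int_Mu^2dV\leq H\leq C\int_M(u-\underline u)^2dV.
\end{equation}

For a real function $v$ let $X_v=J\nabla v$ be its Hamiltonian vector field, which depends only on $\omega$. Let $\Lie_v$ be the Lie derivative along $X_v$, and put $\D v=\Lie_vJ$. Then $|\D v|^2=\kappa|\nabla_{\bar i}\nabla_{\bar j}v|^2$ for a universal constant $\kappa>0$.

The operator $Lv=-g^{i\bar j}(v_{i\bar j}+u_iv_{\bar j})$ is $\bar\p^*\bar\p$ on complex functions, with the adjoint taken in $L^2(d\nu)$. We need Futaki's Bochner formula \cite{Fut}.

\begin{lem}\label{bochner}
For a complex function $v$ we have
$$\int_M|\nabla_{\bar i}\nabla_{\bar j}v|^2d\nu=\langle Lv-v,Lv\rangle_{L^2(d\nu)}.$$
Consequently the nonzero eigenvalues of $L$ are at least $1$, and for real $v$,
\begin{equation}\label{poincare}
\int_Mv^2d\nu-\Big(\int_Mv\,d\nu\Big)^2\leq\int_M|\p v|^2d\nu.
\end{equation}
\end{lem}
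\begin{proof}
In a unitary frame, the Ricci identity and $R_{i\bar j}-u_{i\bar j}=g_{i\bar j}$ give $(Lv-v)_{\bar j}=-e^{-u}(e^uv_{\bar j\bar i})_i$. Pair this with $\bar\p v$ and integrate by parts.
\end{proof}

Every $\omega$-compatible almost complex structure $J$ has a Hermitian scalar curvature $S(J)$. It is a natural expression of second order in $J$, equal to $S$ when $J$ is integrable. The moment map identity of Fujiki \cite{Fuj} and Donaldson \cite{Do1} states that for a path $J_s$ of such structures and a fixed function $\eta$,
\begin{equation}\label{moment}
\frac{d}{ds}\int_M\eta\,S(J_s)\,dV=\kappa'\int_M\tr\big(J_s\,\dot J_s\,\Lie_\eta J_s\big)\,dV,
\end{equation}
where $\kappa'$ is a universal constant. By approximation it holds for structures of class $C^2$.

The flow (\ref{KRF}) reads $\p_t\omega=-\ddb u$, and exists for all time \cite{Cao}. Let $f_t$ be the isotopy generated by $\frac12\nabla u$, with $f_0=\mathrm{id}$. Since the Lie derivative of $\omega$ along $\nabla u$ is $2\ddb u$, we have $f_t^*\omega(t)=\omega'$. We call $(\omega',\tJ(t))$, where $\tJ(t)=f_t^*J'$, the \emph{modified flow}, and write $\tg(t)=f_t^*g(t)$ for its metric.

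\begin{lem}\label{evolution}
Along the modified flow, with $v=u-H$,
$$\p_t\tJ=-\tfrac12\tJ\,\D u,\qquad-\dot H=\langle Lv-v,v\rangle_{L^2(d\nu)}\geq0.$$
\end{lem}
\begin{proof}
The first formula holds because $\nabla u=-\tJ X_u$ and $\tJ$ is integrable. The second can be checked along (\ref{KRF}). There $\p_tu=\Delta u+u-c(t)$ and $\p_t\,dV=-\Delta u\,dV$, so $\p_t\,d\nu=(u-c(t))d\nu$, which forces $c(t)=H$. Therefore
$$\dot H=\int_M\big(\Delta u+v+uv\big)d\nu=-\int_M|\p v|^2d\nu+\int_Mv^2d\nu.\qedhere$$
\end{proof}

\section{A stability lemma for the K\"ahler-Ricci flow}

Fix a K\"ahler-Einstein Fano structure $(\omega_0,J_0)$. Norms are taken with $g_0$ and $dV_0$ unless we say otherwise, and $\|\cdot\|$ is the $L^2$ norm. Let $\V^m_\delta$ be the set of Fano structures with
$$\|\omega-\omega_0\|_{C^m}+\|J-J_0\|_{C^m}\leq\delta.$$
For $m\geq2$, the equation $\Delta u=S-n$ shows that $\sup|u|$ and $H$ tend to zero uniformly on $\V^m_\delta$ as $\delta\to0$. We always take $\delta$ so small that both are at most $1$.

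The following is the key inequality. Its proof occupies the second half of this section.

\begin{lem}\label{gradient}
Let $N>n$ be an integer and $\theta_N=\frac34+\frac{n}{4N}<1$. There are $\delta,C>0$ such that on $\V^{N+3}_\delta$,
$$H^{\theta_N}\leq C\|\D u\|.$$
\end{lem}

\begin{lem}\label{stability}
Let $N>n$, $m\geq N+3$ and $\theta\in(\theta_N,1)$. For each $\delta>0$ there is $\delta_1>0$ such that a modified flow starting in $\V^{m+4}_{\delta_1}$ stays in $\V^m_\delta$ and converges in $C^\infty$ to a K\"ahler-Einstein structure $(\omega',J_\infty)$. For every $l$,
$$\|\tJ(t)-J_\infty\|_{C^l}\leq C_l\,(t+1)^{-\frac{1-\theta}{2\theta-1}},$$
where $C_m$ does not depend on the initial structure. Moreover,
\begin{equation}\label{integrable}
\int_0^\infty\sup_M|u|^2\,dt<\infty.
\end{equation}
\end{lem}

\begin{proof}
Shrink $\delta$ so that Lemma \ref{gradient} holds on $\V^m_\delta$. For $\delta_1$ small the flow stays in $\V^m_{\delta/4}$ for $t\in[0,1]$, by continuous dependence on the data (Lemma \ref{short} below). Let $[0,T)$ be the largest such interval on which it lies in $\V^m_\delta$.

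On $[0,T)$ the curvature, injectivity radius and volume are uniformly controlled. For $1\leq t<T$, Shi's estimates \cite{Sh} bound all covariant derivatives of the curvature. Elliptic estimates for $\Delta u=S-n$ then bound all covariant derivatives of $u$, and interpolation inequalities for $\tg(t)$ hold with uniform constants.

Expand $v=u-H$ in orthonormal eigenfunctions of $L$, with eigenvalues $\lambda_j\geq1$ and coefficients $c_j$, and set $\mu_j=(\lambda_j-1)|c_j|^2$. By Lemmas \ref{bochner} and \ref{evolution} and H\"older's inequality, for each integer $p\geq1$,
$$\frac1\kappa\int_M|\D u|^2d\nu=\sum\lambda_j\mu_j\leq\Big(\sum\mu_j\Big)^{1-\frac1p}\Big(\sum\lambda_j^p\mu_j\Big)^{\frac1p}\leq C_p\,(-\dot H)^{1-\frac1p}.$$
Here we used $\sum\lambda_j^p\mu_j\leq\langle L^{p+1}v,v\rangle_{L^2(d\nu)}$. Let $P_l$ be the $C^l$ norm of $\D u$ with respect to $\tg(t)$. Interpolating once more, we get $P_l^{2+\epsilon}\leq-C_{l,\epsilon}\dot H$ for every $\epsilon>0$. On the other hand $P_l\geq cH^{\theta_N}$ by Lemma \ref{gradient}. With $1+\epsilon=\theta/\theta_N$, and since $H\leq1$, this gives
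\begin{equation}\label{ode}
-\dot H\geq c\,P_lH^\theta\geq c\,H^{2\theta}\qquad(1\leq t<T).
\end{equation}
If $H$ reaches zero, the flow is constant from then on. In all cases the first inequality integrates to
\begin{equation}\label{length}
\int_t^TP_l\,ds\leq C_l\,H(t)^{1-\theta}\qquad(1\leq t<T).
\end{equation}
The $C^m$ norms of $\tg(t)$ and $g_0$ are uniformly equivalent on $[0,T)$. So by Lemma \ref{evolution}, $\|\tJ(t)-\tJ(1)\|_{C^m}\leq CH(0)^{1-\theta}$, which is less than $\delta/4$ if $\delta_1$ is small. The flow thus stays in $\V^m_{\delta/2}$, and $T=\infty$.

Now (\ref{ode}) yields $H(t)\leq C(t+1)^{-1/(2\theta-1)}$, and (\ref{length}) gives the stated convergence for $l\leq m$. For larger $l$ we use induction. If $\tg(t)$ is bounded in $C^{l-1}$, then comparing the connections of $\tg(t)$ and $g_0$ gives
$$\|\p_t\tg\|_{C^l}\leq C(1+\|\tg\|_{C^l})P_l.$$
By (\ref{length}) and Gronwall's lemma $\tg(t)$ is bounded in $C^l$, and (\ref{length}) gives the convergence in $C^l$. The limit is a Fano structure with $H=0$, so it is K\"ahler-Einstein. Finally, (\ref{Hsize}) and interpolation give $\sup|u|^2\leq C_\epsilon H^{1-\epsilon}$ for every small $\epsilon>0$. This proves (\ref{integrable}), because $1/(2\theta-1)>1$.
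\end{proof}

\begin{lem}\label{short}
Given $m\geq 2$ and $\delta>0$, there is $\delta_1>0$ such that a modified flow starting in $\V^{m+4}_{\delta_1}$ lies in $\V^m_\delta$ for $0\leq t\leq1$.
\end{lem}
\begin{proof}
Let $u'$ be the initial Ricci potential. Then $\omega(t)=\omega'+\ddb\varphi$, where
$$\p_t\varphi=\log\frac{\big(\omega'-\frac12d(d\varphi\circ J')\big)^n}{\omega'^n}+\varphi-u',\qquad\varphi(0)=0.$$
The coefficients are $C^{m+2,\gamma}$ close to those for $(\omega_0,J_0)$. For the latter the solution is $0$ and the linearization is $\p_t-\Delta_0-1$. By the implicit function theorem in parabolic H\"older spaces, $\varphi$ is small in $C^{m+4,\gamma}(M)$ and $\p_t\varphi$ is small in $C^{m+2,\gamma}(M)$, uniformly on $[0,1]$. Since $\nabla u=-\nabla\p_t\varphi$, the map $f_t$ is $C^{m+1}$ close to the identity. Hence $f_t^*J'$ is $C^m$ close to $J_0$.
\end{proof}

We turn to Lemma \ref{gradient}. Let $\D_0$ be the operator $\D$ of $(\omega_0,J_0)$. By Lemma \ref{bochner},
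\begin{equation}\label{D0}
\D_0^*\D_0=\kappa\,\Delta_0(\Delta_0+1).
\end{equation}
So $\ker\D_0=\R\oplus\kk$, where $\kk=\ker(\Delta_0+1)$. As $H^1(M;\R)=0$, the map $\xi\mapsto X_\xi$ identifies $\kk$ with the Lie algebra of the compact group $K$, the identity component of the automorphism group of $(\omega_0,J_0)$. Fix a maximal torus of $K$, with Lie algebra $\mathfrak t$. Its orbits are isotropic, so $\dim\mathfrak t\leq n$. Let $\Lambda\subset\mathfrak t$ be the lattice of those $\eta$ for which the time one flow of $X_\eta$ is the identity.

We first choose a gauge.

\begin{lem}\label{gauge}
Given $N\geq2$ and $\epsilon>0$, there is $\delta>0$ such that for each $(\omega,J)\in\V^{N+3}_\delta$ some $C^{N+1,\gamma}$ diffeomorphism $\phi$ satisfies
$$\phi^*\omega=\omega_0,\qquad\D_0^*(\phi^*J-J_0)=0,\qquad\|\phi^*J-J_0\|_{C^N}\leq\epsilon.$$
\end{lem}
\begin{proof}
For small $\delta$ we have $c_1(M;J)=c_1(M;J_0)$, so $\omega-\omega_0$ is exact. For a small $C^{N+1,\gamma}$ vector field $X$ put $\phi_X(x)=\exp_x(X(x))$, and consider
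$$(X,\omega,J)\mapsto\big(\phi_X^*\omega-\omega_0,\ \D_0^*(\phi_X^*J-J_0)\big).$$
Here $\omega$ ranges over closed $C^{N+3}$ forms cohomologous to $\omega_0$, and $J$ over $C^{N+3}$ endomorphisms of $TM$. This is a $C^1$ map into the product of the exact $C^{N,\gamma}$ two-forms with the $C^{N-2,\gamma}$ functions orthogonal to $\ker\D_0$. Consider its derivative in $X$ at $(0,\omega_0,J_0)$. The first component, $X\mapsto d\iota_X\omega_0$, is onto, and its kernel consists of the fields $X_h$ with $h\in C^{N+2,\gamma}$. On these the second component is $h\mapsto\D_0^*\D_0h$, which is onto by (\ref{D0}). So the derivative is onto with finite dimensional kernel, and the implicit function theorem applies.
\end{proof}

An $\omega_0$-compatible almost complex structure can be written uniquely as $J=J_0e^A$, where $A=\log(-J_0J)$ is $g_0$-symmetric and anticommutes with $J_0$. Such tensors $A$ form a vector space, on which $K$ acts linearly and isometrically. The next lemma is the heart of the proof.

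\begin{lem}\label{circle}
Let $J=J_0e^A$ with $A\in C^2$ and $\|A\|_{C^0}\leq1$. Let $\eta\in\Lambda$, and let $\bar A$ be the average of $A$ over the circle action generated by $X_\eta$. Then, with $C$ independent of $\eta$ and $A$,
$$\|A-\bar A\|\leq\|\Lie_\eta A\|,\qquad\Big|\int_M\eta\,(S(J)-n)\,dV_0\Big|\leq C\|\Lie_\eta A\|^2.$$
\end{lem}
\begin{proof}
The first inequality holds because the orbit of $A$ has period one and constant $L^2$ speed $\|\Lie_\eta A\|$. For the second, recall that $S(J_0)=n$, and integrate (\ref{moment}) along $J_s=J_0e^{A_s}$, where $A_s$ moves linearly from $0$ to $\bar A$ and then from $\bar A$ to $A$. On the first segment $\Lie_\eta J_s=0$. On the second, $|\dot J_s|\leq C|A-\bar A|$ and $|\Lie_\eta J_s|\leq C|\Lie_\eta A|$ pointwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gradient}]
The quantity $H$ and the intrinsic $L^2$ norm of $\D u$ are invariant under diffeomorphisms, and the latter is comparable to $\|\D u\|$. By Lemma \ref{gauge} we may therefore assume
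$$\omega=\omega_0,\qquad\D_0^*(J-J_0)=0,\qquad\|J-J_0\|_{C^N}\leq\epsilon,$$
with $\epsilon$ as small as we wish. Write $J=J_0e^A$, and
$$u-\underline u=\xi+w,\qquad\xi\in\kk,\quad w\perp\ker\D_0.$$
After pulling back by an element of $K$ we may assume $\xi\in\mathfrak t$.

\medskip
\emph{Step 1: reduction to $\xi$.} We have
$$\D u=\Lie_\xi(J-J_0)+\D_0w+\Lie_w(J-J_0).$$
Since $K$ commutes with $\D_0$, the first term lies in $\ker\D_0^*$, so it is orthogonal to the second. By (\ref{D0}), $\|w\|_{L^2_2}\leq C\|\D_0w\|$, so the third term has norm at most $C\epsilon\|\D_0w\|$. Also $|\Lie_\xi A|\leq C|\Lie_\xi J|$. For small $\epsilon$ it follows that
\begin{equation}\label{split}
\|\Lie_\xi A\|+\|w\|\leq C\|\D u\|.
\end{equation}
Put $a=\|\xi\|\leq1$. If $\|w\|\geq a$, then (\ref{Hsize}) and (\ref{split}) give $H^{1/2}\leq C\|\D u\|$, and we are done. So assume $\|w\|<a$. Then $H\leq Ca^2$, and it remains to show
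\begin{equation}\label{goal}
a^{\frac32+\frac n{2N}}\leq C\|\Lie_\xi A\|.
\end{equation}

\emph{Step 2: a nearby circle action.} Let $\hat\xi=\xi/a$, and let $Q\geq2$ be a number to be chosen. The constants below do not depend on $Q$. By Dirichlet's simultaneous approximation theorem there are an integer $q$ and an element $\eta\in\Lambda$ with
$$1\leq q\leq CQ^n,\qquad\|\eta-q\hat\xi\|\leq1/Q.$$
In particular $\langle\xi,\eta\rangle\geq qa/2$ and $\|\eta\|\leq2q$. As $\kk$ is finite dimensional, $\|(\Delta-\Delta_0)\eta\|\leq C\epsilon q$. Using $S-n=\Delta u$ and $\Delta_0\eta=-\eta$, we find for small $\epsilon$
$$\int_M\eta\,(n-S)\,dV_0=-\langle\xi+w,\Delta\eta\rangle\geq\frac{qa}2-C\epsilon qa\geq\frac a4.$$
By Lemma \ref{circle}, the number $b=\|\Lie_\eta A\|$ therefore satisfies
\begin{equation}\label{ab}
a\leq Cb^2.
\end{equation}

\emph{Step 3: return to $\xi$.} Let $B=A-\bar A$, as in Lemma \ref{circle}. Then $\|B\|\leq b$ and $\|B\|_{L^2_N}\leq C$, so $\|B\|_{L^2_1}\leq Cb^{1-1/N}$ by interpolation. Averaging over the circle is an orthogonal projection commuting with $\Lie_{\hat\xi}$, so $\|\Lie_{\hat\xi}B\|\leq\|\Lie_{\hat\xi}A\|$. Hence
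$$b=\|\Lie_\eta B\|\leq q\|\Lie_{\hat\xi}A\|+\frac CQ\|B\|_{L^2_1}\leq q\|\Lie_{\hat\xi}A\|+\frac{C_1}Q\,a^{-\frac1{2N}}\,b,$$
where we used (\ref{ab}) in the last step and may take $C_1\geq1$. Choose $Q=2C_1a^{-1/(2N)}$. The last term is then $b/2$, and
$$a^{\frac12}\leq Cb\leq Cq\|\Lie_{\hat\xi}A\|\leq Ca^{-\frac n{2N}-1}\|\Lie_\xi A\|.$$
This is (\ref{goal}).
\end{proof}

\section{Proof of the main theorem}

Apply Lemma \ref{stability} with $N=n+1$ and $m=k+1$, and choose $\NB$ so that its Fano structures lie in $\V^{k+5}_{\delta_1}$. Since $f_t^*g(t)=\omega'(\cdot,\tJ(t)\,\cdot)$, we obtain (\ref{rate}), with $\omega_\infty=\omega'$. The assertion about adjacency will follow from the next lemma.

\begin{lem}\label{unique}
Let $\omega^0(t)$ and $\omega^1(t)$ be K\"ahler-Ricci flows in $2\pi c_1(M;J')$. Suppose that both satisfy (\ref{integrable}), and that both modified flows converge in $C^\infty$ to K\"ahler-Einstein structures. Then the two limits are isomorphic.
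\end{lem}

We need two preparations. Fix a K\"ahler form $\omega'\in2\pi c_1(M;J')$. For a potential $\varphi$ let $\omega_\varphi=\omega'+\ddb\varphi$, with associated measures $dV_\varphi$ and $d\nu_\varphi$. Let $dV'$ and $d\nu'$ be those of $\omega'$. The definition of the Ricci potential gives
\begin{equation}\label{nu}
d\nu_\varphi=\frac{e^{-\varphi}d\nu'}{\int_Me^{-\varphi}d\nu'}.
\end{equation}
Subscripts $s,t$ on $\varphi$ denote derivatives, and $|\p\varphi_s|$ is measured with $\omega_\varphi$. The first preparation is a case of Darvas's inequality \cite[Theorem 3]{Da}, and the proof follows his ideas.

\begin{lem}\label{darvas}
Let $\varphi(s)$, $0\leq s\leq1$, be a smooth path of K\"ahler potentials with $\varphi_{ss}\geq|\p\varphi_s|^2$, and let $\ell=\int_0^1\int_M|\varphi_s|\,dV_\varphi\,ds$. Then
$$\int_M|\varphi(1)-\varphi(0)|\,\big(dV_{\varphi(0)}+dV_{\varphi(1)}\big)\leq2^{n+1}(n+1)\,\ell.$$
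\end{lem}
\begin{proof}
Let $E$ be the Aubin-Mabuchi energy on bounded $\omega'$-plurisubharmonic functions (see \cite{GZ}). The difference $E(y)-E(z)$ is the mean of the $n+1$ numbers $\int(y-z)\,\omega_y^j\wedge\omega_z^{n-j}/\int\omega'^n$, which decrease with $j$. So for $y\geq z$,
\begin{equation}\label{E}
\int_M(y-z)dV_y\leq E(y)-E(z)\leq\int_M(y-z)dV_z\leq(n+1)\big(E(y)-E(z)\big).
\end{equation}
The hypothesis says that $\varphi(\mathrm{Re}\,\zeta)$ is $\omega'$-plurisubharmonic on the product of $M$ with the strip $0<\mathrm{Re}\,\zeta<1$. By Kiselman's minimum principle \cite{Ki}, $z(\tau)=\min_{0\leq s\leq\tau}\varphi(s)$ is $\omega'$-plurisubharmonic. It is Lipschitz in $\tau$, and hence so is $E(z(\tau))$. As $\varphi$ is convex in $s$, the left derivative of $z(\tau)$ is $\min(\varphi_s(\tau),0)$, and $z(\tau)=\varphi(\tau)$ on the open set where $\varphi_s(\tau)<0$. The middle inequality of (\ref{E}), applied to $z(\tau-h)\geq z(\tau)$ with $h\downarrow0$, now gives
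$$-\frac d{d\tau}E(z(\tau))\leq\int_M|\varphi_s(\tau)|\,dV_{\varphi(\tau)}\quad\text{for almost all }\tau.$$
Thus $z=z(1)$ satisfies $E(\varphi(0))-E(z)\leq\ell$. Reversing the path, also $E(\varphi(1))-E(z)\leq\ell$.

Let $y=\frac12(\varphi(0)+\varphi(1))$. Then $|\varphi(1)-\varphi(0)|\leq2(y-z)$ and $dV_{\varphi(0)}+dV_{\varphi(1)}\leq2^ndV_y$. It remains to observe that, by (\ref{E}),
$$\int_M(y-z)dV_y\leq\int_M(y-z)dV_z=\frac12\sum_{j=0}^1\int_M(\varphi(j)-z)dV_z\leq(n+1)\ell.\qedhere$$
\end{proof}

\begin{lem}\label{limit}
For $j=0,1$ let $(\omega^j_i,J^j_i)$ be K\"ahler structures converging in $C^0$ to a K\"ahler-Einstein Fano structure $(\omega^j,J^j)$. If there are uniformly bi-Lipschitz biholomorphisms $F_i:(M,J^0_i)\to(M,J^1_i)$, then the two limits are isomorphic.
\end{lem}
\begin{proof}
A subsequence of $F_i$ converges uniformly to a bi-Lipschitz homeomorphism $F$, and the differentials converge weakly. So $dF\circ J^0=J^1\circ dF$ almost everywhere. Thus $F$ is holomorphic and, being bijective, biholomorphic. By the Bando-Mabuchi theorem \cite{BM}, the K\"ahler-Einstein forms $F^*\omega^1$ and $\omega^0$ differ by an automorphism of $(M,J^0)$.
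\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Write $\omega^j(t)=\omega_{\varphi^j(t)}$ with $\p_t\varphi^j=-u^j$, where $u^j$ is the Ricci potential. By hypothesis $\rho(t)=\sup|u^0|^2+\sup|u^1|^2$ is bounded and integrable. Fix $T\geq1$. Below, $C$ denotes constants independent of $T$ and $\epsilon$.

\medskip
\emph{Step 1: the flows stay at bounded distance.} We use Chen's $\epsilon$-geodesics \cite[Lemma 7]{Ch}. For small $\epsilon>0$ there is a unique smooth family of K\"ahler potentials $\varphi(s,t)$ on $[0,1]\times[0,T]$ with
$$(\varphi_{ss}-|\p\varphi_s|^2)\,dV_\varphi=\epsilon\,dV',\qquad\varphi(j,t)=\varphi^j(t)\quad(j=0,1),$$
and $|\varphi_s|+|\varphi_t|\leq C_T$, with $C_T$ independent of $\epsilon$. The path at $t=0$ does not depend on $T$, so $|\varphi_s|\leq C$ there. Take $\epsilon$ so small that $\epsilon T(1+C_T)\leq1$, and put
$$e(s,t)=\int_M\varphi_s^2\,dV_\varphi,\qquad Y(t)=\int_0^1e(s,t)\,ds.$$
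The derivation $D_s\chi=\chi_s-\mathrm{Re}\,\langle\p\chi,\p\varphi_s\rangle$ satisfies $\p_s\int\chi\,dV_\varphi=\int D_s\chi\,dV_\varphi$. The same holds for $D_t$, and $D_t\varphi_s=D_s\varphi_t$. Since $D_s\varphi_s\,dV_\varphi=\epsilon\,dV'$, we obtain $|\p_se|\leq2\epsilon C_T\leq2$, and
\begin{equation}\label{variation}
\frac12\dot Y=\Big[\int_M\varphi_s\varphi_t\,dV_\varphi\Big]_{s=0}^{s=1}-\epsilon\int_0^1\!\!\int_M\varphi_t\,dV'ds.
\end{equation}
Also $\p_s\int\varphi_s\,dV_\varphi=\epsilon$, while (\ref{nu}) and (\ref{poincare}) give
$$\p_s\int_M\varphi_s\,d\nu_\varphi=\int_M(\varphi_{ss}-\varphi_s^2)\,d\nu_\varphi+\Big(\int_M\varphi_s\,d\nu_\varphi\Big)^2\geq\int_M(\varphi_{ss}-|\p\varphi_s|^2)\,d\nu_\varphi\geq0.$$
So $\big[\int\varphi_s(dV_\varphi-d\nu_\varphi)\big]_{s=0}^{s=1}\leq\epsilon$. At $s=0$ and $s=1$ we have
$$\varphi_t\,dV_\varphi=(dV_\varphi-d\nu_\varphi)+(e^u-1-u)\,dV_\varphi,\qquad|e^u-1-u|\leq C\rho.$$
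Substituting in (\ref{variation}) and using $e(j,t)\leq Y(t)+2$, we find
$$\dot Y\leq C\rho\,(1+Y)+2\epsilon(1+C_T).$$
Since $\rho$ is integrable, Gronwall's lemma gives $Y(T)\leq C$.

\medskip
\emph{Step 2: the metrics are uniformly equivalent.} Work at time $T$, and put $\psi=\varphi^1-\varphi^0$. Let $\Delta^j$ and $dV^j$ refer to $\omega^j$. By Step 1 and Lemma \ref{darvas}, $\int|\psi|(dV^0+dV^1)\leq C$. Both flows converge modulo diffeomorphisms, so their curvatures are uniformly bounded and their Green functions are uniformly bounded below. From $\Delta^0\psi\geq-n$ and $\Delta^1\psi\leq n$ we therefore get
$$\sup\psi\leq\int_M\psi\,dV^0+C\leq C,\qquad\inf\psi\geq\int_M\psi\,dV^1-C\geq-C.$$
Let $h=\tr_{\omega^0}\omega^1=n+\Delta^0\psi$. The Chern-Lu inequality \cite{Lu} states that $\Delta^0\log h\geq-C_2(1+h)$, where $C_2$ depends only on the curvature bounds. Hence
$$\Delta^0\big(\log h+(C_2+1)\psi\big)\geq h-C,$$
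and the maximum principle gives $h\leq C$. By symmetry, $C^{-1}\omega^0(T)\leq\omega^1(T)\leq C\omega^0(T)$.

Let $f^0_t$ and $f^1_t$ be the isotopies defining the modified flows. The maps $(f^1_T)^{-1}\circ f^0_T$ are then uniformly bi-Lipschitz biholomorphisms between the two modified flows. Let $T\to\infty$ and apply Lemma \ref{limit}.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Suppose $J_i=\phi_i^*J'\to J_0$ in $C^k$. The volume form $\omega_0^n$ defines a Hermitian metric on the anticanonical bundle of $(M,J_i)$. Let $\omega_i\in2\pi c_1(M;J_i)$ be its curvature form. This is a differential expression of second order in $J_i$, so $\omega_i\to Ric(\omega_0)=\omega_0$ in $C^{k-2}$. For large $i$, then, $(\omega_i,J_i)$ is a Fano structure, and these structures converge to $(\omega_0,J_0)$ in $C^{n+8}$.

By Lemma \ref{stability} with $N=n+1$ and $m=n+4$, the modified flow from $(\omega_i,J_i)$ satisfies (\ref{integrable}) and converges to a K\"ahler-Einstein structure $\sigma_i$. Since $\delta$ in that lemma is arbitrary, $\sigma_i\to(\omega_0,J_0)$ in $C^{n+4}$. Through $\phi_i$, the $i$-th flow is a K\"ahler-Ricci flow on $(M,J')$. So Lemma \ref{unique} shows that every $\sigma_i$ is isomorphic to $(\omega_\infty,J_\infty)$. Lemma \ref{limit}, applied to these isomorphisms, shows that $(\omega_0,J_0)$ is isomorphic to $(\omega_\infty,J_\infty)$. \hfill$\square$

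\begin{rmk}\label{half}
Once a flow is known to converge smoothly, we may restart it at a late time and apply Lemma \ref{stability} centered at its limit, with $N$ as large as we like. As $\theta\downarrow3/4$, the exponent $(1-\theta)/(2\theta-1)$ tends to $1/2$. So (\ref{rate}) holds in every $C^l$ and for every $\alpha<1/2$, with a constant depending on $l$, $\alpha$ and the flow. The rate $t^{-1/2}$ is the one found in the linear model \cite[Section 4]{CS}; our argument does not reach this endpoint.
\end{rmk}

\end{document}
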